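\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MTR}{\mathcal{M}}
\newcommand{\Ball}{\mathbf{b}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\parent}{\overline{\mathrm{p}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Cost of Constructing Nets as a Function of the Doubling Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a net-tree of $n$ points, taken from a metric space with doubling
constant $\lambda$, in $O(\lambda^2 n\log_\lambda n)+\lambda^{O(1)}n$ expected
time, and prove that $\Omega(\lambda^2 n\log_\lambda n)$ distance queries are
necessary. The previous bound was $\lambda^{O(1)}n\log n$. If the constants in
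the definition of the tree are relaxed, the linear term drops to
$\lambda^{2+\eps}n$. More precisely, let $\kappa\le\lambda^2$ be the packing
constant of the input, and fix a large ratio $\tau$ between the covering and
packing radii of the tree. For $n\ge\kappa^2$, the complexity of the problem for
algorithms that never err is
$\Theta(\kappa n\log_\kappa n)+\kappa^{1+\Theta(1/\tau)}n$.
\end{abstract}

\section{Introduction}

Many algorithms for finite metric spaces begin by summarizing the input at all
resolutions at once. The \emph{net-tree} of Har-Peled and Mendel \cite{HM} is
such a summary. It has linear size, and it leads to fast algorithms for nearest
neighbor search, pair decompositions and spanners. Their main theorem
\cite[Theorem~3.1]{HM} builds a net-tree of $n$ points of a metric space $\MTR$
in $2^{O(\dim)}n\log n$ expected time. Here $\dim=\log_2\lambda$, and the
\emph{doubling constant} $\lambda=\lambda(\MTR)$ is the least number such that
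every ball of $\MTR$ is covered by $\lambda$ balls of half its radius.

Later work made the construction dynamic, deterministic, or simpler. Cole and
Gottlieb \cite{CG} maintain a closely related hierarchy under updates.
Jahanseir and Sheehy \cite{JS} gave a randomized incremental construction, and
Chubet, Sheehy and Sheth \cite{CSS} gave a deterministic algorithm for greedy
trees based on merging. All of these take $2^{O(\dim)}n\log n$ time, and recent
papers still work with this bound \cite{AMVX,HHSY}. To our knowledge the constant
in the exponent has not been determined. A single step of \cite{HM}, the
preliminary spanner, is already charged $O(\lambda^6n\log n)$ time.

Tight bounds are known for trees. Brodal et al.\ \cite{BFPO} showed that
reconstructing an evolutionary tree of degree $k$ takes $\Theta(kn\log_kn)$
experiments. Bastide and Groenland \cite{BG} proved the corresponding lower bound
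for randomized algorithms with distance queries, when $n$ is large compared with
$k$. We show that general doubling metrics have the same leading term, and that
they also incur a second term.

\paragraph{Our results.}
We measure the input $P$ by its \emph{packing constant} $\kappa$, the largest
number of points more than $r$ apart in a ball of radius $3r/2$. It satisfies
$\sqrt{\lambda(P)}\le\kappa\le\lambda(\MTR)^2$, so $\log\kappa$ is one more
version of the doubling dimension. Constants in asymptotic notation are absolute
unless indicated by a subscript.

\paragraph{Net-trees.}
In Section~\ref{sec:nets} we build the net-tree of \cite{HM}, with its original
constants, in expected time
\[
  O(\kappa n\log_\kappa n)+\kappa^{O(1)}n
  \;\le\; O(\lambda^2n\log_\lambda n)+\lambda^{O(1)}n .
\]
Given the tree, the procedures of \cite[Section~5]{HM} produce an
$\eps^{-1}$-well-separated pair decomposition and a $(1+\eps)$-spanner in
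$\eps^{-O(\dim)}n$ further time (for $\eps\le1/2$). They therefore inherit the
new leading term.

\paragraph{Coarse net-trees.}
Suppose the covering radius may be $\tau$ times the packing radius. Then the
linear term improves to $\kappa^{1+O(1/\tau)}n$. A constant $\tau$ gives total
time $O(\lambda^2n\log_\lambda n+\lambda^{2+\eps}n)$ for any fixed $\eps>0$.
Taking $\tau=\Theta(\dim)$ gives $O(\lambda^2n\log_\lambda n)$.

\paragraph{The leading term is optimal.}
In Section~\ref{sec:lead} we prove lower bounds of $\Omega(\kappa n\log_\kappa n)$
for all $n\ge\kappa$, and of $\Omega(\lambda^2n\log_\lambda n)$ for all
$n\ge\lambda^2$. They hold for randomized algorithms with bounded error, whatever
the constants of the tree. Thus the complexity of the original problem is
$\Theta(4^{\dim}n\log n/\dim)$ whenever $\dim\le c\log\log n$, for an absolute
constant $c>0$. With $\tau=\Theta(\dim)$ the bounds match for all $n\ge\lambda^2$.

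\paragraph{The linear term cannot be removed.}
One would like $O(\kappa n\log_\kappa n)$ time for all $n$ and with fixed
constants. In Section~\ref{sec:linear} we show that this is impossible for
algorithms that, like ours, are correct on every metric. For each fixed $\tau$
they need $\kappa^{1+\Omega(1/\tau)}n$ queries, which matches the form of our
upper bound. For the original net-tree they need $\Omega(\kappa^{1+1/90}n)$
queries. The remaining gaps are listed in Section~\ref{sec:conclusion}.

\section{Preliminaries}

Let $P$ be a set of $n\ge2$ points in a metric space $(\MTR,d)$, and let
$\Ball(p,r)$ be the closed ball of radius $r$ around $p$. A set is
\emph{$r$-separated} if its points are pairwise more than $r$ apart. The packing
constant $\kappa=\kappa(P)$ is the largest size of an $r$-separated subset of
$P\cap\Ball(p,3r/2)$, over all $p\in P$ and $r>0$. Clearly $2\le\kappa\le n$.

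\begin{observation}\label{obs:pack}
For $p\in P$ and an integer $j\ge1$, an $r$-separated subset of
$P\cap\Ball(p,(3/2)^jr)$ has at most $\kappa^j$ points. Moreover,
$\sqrt{\lambda(P)}\le\kappa\le\lambda(\MTR)^2$.
\end{observation}

\begin{proof}
A maximal $(3/2)^{j-1}r$-separated subset of the given set has at most $\kappa$
points, and the balls of radius $(3/2)^{j-1}r$ around them cover the set. The
first claim follows by induction. In particular, a maximal $r$-separated subset
of $P\cap\Ball(p,2r)$ has at most $\kappa^2$ points, so $\lambda(P)\le\kappa^2$.
Finally, a ball of radius $3r/2$ is covered by $\lambda(\MTR)^2$ balls of radius
$3r/8$, and each contains at most one point of an $r$-separated set.
\end{proof}

Up to a constant factor, $x/\log x$ is increasing for $x\ge2$. Hence $\kappa$ may
be replaced by $\lambda(\MTR)^2$ in our upper bounds, and
$\log n=O(\kappa\log_\kappa n)$.

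\subsection{Net-trees}

\begin{definition}[\cite{HM}, with the constants as parameters]
Let $\tau>1$ and $0<\alpha\le\beta$. A \emph{$(\tau,\alpha,\beta)$-net-tree} is a
rooted tree with leaf set $P$, in which no vertex has exactly one child. Write
$P_u$ for the set of leaves below $u$, and $\parent(u)$ for the parent of $u$.
Each vertex has a representative $\rep_u\in P_u$ and a level $\ell(u)$. The level
is $-\infty$ at a leaf, is an integer elsewhere, and increases strictly toward
the root. The following must hold.
\begin{itemize}
\item \textbf{Covering:} $P_u\subseteq\Ball(\rep_u,\beta\tau^{\ell(u)})$.
\item \textbf{Packing:}
  $P\cap\Ball(\rep_u,\alpha\tau^{\ell(\parent(u))-1})\subseteq P_u$, unless $u$
  is the root.
\item \textbf{Inheritance:} an internal vertex has the same representative as
  one of its children.
\end{itemize}
\end{definition}

The net-tree of \cite{HM} has parameters $(11,3/10,11/5)$, and we call it
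\emph{standard}. A net-tree with parameters $(\tau,1/\tau,1)$ is
\emph{$\tau$-coarse}.

\subsection{The model of computation}

The algorithm sees $P$ only through queries for the distance between two of its
points. A query takes unit time. So do arithmetic, floor, logarithm,
exponentiation and drawing a uniform random number, and we disregard rounding.
The lower bounds count only queries.

\section{Computing Nets}\label{sec:nets}

\begin{theorem}\label{thm:main}
Let $P$ be an $n$-point metric space with packing constant $\kappa$.
\begin{enumerate}
\item[(a)] A standard net-tree of $P$ can be computed in
  $O(\kappa n\log_\kappa n)+\kappa^{O(1)}n$ expected time.
\item[(b)] For $64\le\tau\le n$, a $\tau$-coarse net-tree of $P$ can be computed
  in $O(\kappa n\log_\kappa n+\kappa^{1+O(1/\tau)}n)$ expected time.
\end{enumerate}
The output is always correct, and the algorithm need not know $\kappa$.
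\end{theorem}

Section~\ref{sec:chain} reduces the task to computing a chain of nets from the
bottom up. Sections~\ref{sec:tree} and~\ref{sec:spread} reduce it further to
subproblems of polynomial spread (the ratio of the largest distance to the
smallest). For each subproblem we sample a hierarchical partition in
Section~\ref{sec:partition}, and learn to search in it in
Section~\ref{sec:search}. Section~\ref{sec:finish} uses these searches to compute
the nets.

The two parts are proved together, with the following parameters. Let
$\sigma=\sqrt{3/2}$ and $r_i=\sigma^i$.
\[
\begin{array}{c|cccccc}
 & \tau & a & b & \delta_l & i_l & \eta\\ \hline
\text{(a)} & 11 & 1 & 1/2 & \tau^l & \min\{i: r_i\ge4\tau^l\} & 1/4\\
\text{(b)} & \ge64 & 1/2 & 2/\tau & 2\tau^{l-1} & \min\{i: r_i\ge\tau^l/8\} & 16/\tau
\end{array}
\]
In both cases
\begin{equation}\label{eq:par}
  2/\tau\le b\le1,\qquad \eta\le1/4,\qquad
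  \tau^{l-2}\le\delta_l\le\eta\,r_{i_l},\qquad r_{i_l}\le5\tau^l .
\end{equation}

\subsection{From nets to the net-tree}\label{sec:chain}

A \emph{chain} consists of sets $N_l\subseteq N_{l-1}$, $l\in\mathbb{Z}$, with
$N_l=P$ for all small $l$, together with maps $\pi_l:N_{l-1}\to N_l$. We require,
for all $x\in N_{l-1}$ and $v\in N_l$:
\begin{enumerate}
\item[(N1)] $d(x,\pi_l(x))\le a\tau^l$.
\item[(N2)] If $d(x,v)\le b\tau^l$, then $\pi_l(x)=v$.
\end{enumerate}
By (N2), $\pi_l$ fixes $N_l$, and $N_l$ is $b\tau^l$-separated. In particular
$N_l$ is a single point for large $l$. We store a chain as the $n-1$ triples
$(l,x,\pi_l(x))$ with $\pi_l(x)\ne x$. The next lemma is a variant of the passage
from local net-trees to net-trees in \cite{JS}.

\begin{lemma}\label{lem:chain}
A chain can be converted in $O(n\log n)$ time into a standard net-tree in
case~(a), and into a $\tau$-coarse net-tree in case~(b).
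\end{lemma}

\begin{proof}
Start with the leaves and go through the triples by increasing level. For each
$v\in N_l$ with $|\pi_l^{-1}(v)|\ge2$, create a vertex with level $l$ and
representative $v$. Its children are the current roots whose representatives lie
in $\pi_l^{-1}(v)$. Inheritance is immediate.

Let $\Pi_l=\pi_l\circ\pi_{l-1}\circ\cdots$. Then $P_u=\Pi_l^{-1}(\rep_u)$ whenever
$\ell(u)\le l<\ell(\parent(u))$. By (N1),
$d(x,\Pi_l(x))\le a\tau^{l+1}/(\tau-1)$, so covering holds with
$\beta=a\tau/(\tau-1)$. Put $\alpha=b-a/(\tau-1)$. If $v\in N_l$ and
$d(x,v)\le\alpha\tau^l$, then $d(\Pi_{l-1}(x),v)\le b\tau^l$, and (N2) gives
$\Pi_l(x)=v$. This is the packing property. In case~(a) we get $\alpha=2/5$ and
$\beta=11/10$. In case~(b) we get $\alpha\ge1/\tau$ and $\beta\le1$.
\end{proof}

\subsection{A low quality spanning tree}\label{sec:tree}

As in \cite[Section~3.2]{HM}, we first obtain a crude picture of the metric by
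splitting along empty rings. The difference is that we accept every split,
however unbalanced, and account for it by its entropy.

\begin{lemma}\label{lem:tree}
In $O(\kappa n\log_\kappa n)$ expected time one can compute a spanning tree $F$ of
$P$ such that, for all $x,y\in P$, every edge on the path of $F$ from $x$ to $y$
has length at most $4n\,d(x,y)$.
\end{lemma}

\begin{proof}
We split $P$ recursively while building a graph $G$. Let $S$ be a set of $m\ge2$
points. For $p\in S$, let $R_p>0$ be the least radius with
$|S\cap\Ball(p,R_p)|>m/2$. Choose $p\in S$ uniformly at random, and join it in
$G$ to the other points of $S$. Divide $[2R_p/3,R_p)$ into $m$ half-open
intervals of equal length. At most $m/2$ points of $S$ are at distance less than
$R_p$ from $p$, so some interval contains no distance from $p$ to a point of $S$.
Split $S$ at this interval into an inner part $S'$ and an outer part $S''$, and
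recurse on both. The split takes $O(m)$ time, and
\[
  S\cap\Ball(p,2R_p/3)\subseteq S',\qquad |S'|\le m/2 .
\]

If $x\in S'$ and $y\in S''$, then $d(x,y)\ge R_p/(3m)$. Hence both $d(p,x)$ and
$d(p,y)$ are at most $(3m+1)d(x,y)\le4n\,d(x,y)$. Every pair is separated by some
split, so it is joined in $G$ by a path whose edges obey the stated bound. A
minimum spanning tree $F$ of $G$ minimizes the longest edge between any two
vertices, and so has the required property. It can be found in
$O(|E(G)|+n\log n)$ time \cite{FT}.

It remains to bound the total size of the sets that are split. Let $c\in S$
minimize $R_c$, and let $A=S\cap\Ball(c,R_c)$. Call $x\in A$ \emph{sparse} if
$|S\cap\Ball(x,2R_c/3)|<m/(4\kappa)$. A maximal $(2R_c/3)$-separated set of sparse
points has at most $\kappa$ elements, so at most $m/4$ points are sparse. Since
$|A|>m/2$, with probability at least $1/4$ the point $p$ lies in $A$ and is not
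sparse. In that case $|S'|\ge m/(4\kappa)$, because $R_p\ge R_c$.

Consider the sum of $|S|\log_2|S|$ over the sets still waiting to be split. A
split decreases it by $mH(|S'|/m)$, where $H$ is the binary entropy function. The
expected decrease is therefore at least
\[
  \frac m4\,H\Bigl(\frac1{4\kappa}\Bigr)\ge\frac{m\log_2\kappa}{16\kappa}.
\]
The sum starts at $n\log_2n$, so the expected total size is at most
$16\kappa n\log_\kappa n$.
\end{proof}

\subsection{Reduction to polynomial spread}\label{sec:spread}

Let $q$ be the least integer with $b\tau^q\ge4n^2$, so that $\tau^q=n^{O(1)}$.
\emph{Block $j$} consists of the levels $jq<l\le(j+1)q$. Let $F_j$ be the forest
formed by the edges of $F$ of length at most $4n\tau^{(j+1)q}$. Points in
different components of $F_j$ are more than $\tau^{(j+1)q}$ apart. Each component
has diameter at most
\begin{equation}\label{eq:diam}
  4n^2\tau^{(j+1)q}\le b\tau^{(j+2)q}.
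\end{equation}

We handle the blocks in increasing order, with $N_l=P$ as long as $F_j$ has no
edges. A \emph{subproblem} of block $j$ is an intersection $X$ of $N_{jq}$ with a
component of $F_j$ that has $|X|\ge2$. It suffices to ensure (N1) and (N2) inside
each subproblem for the levels of the block, and to keep all other points of
$N_{jq}$ fixed. Indeed, (N2) is vacuous for points in different components.

\begin{lemma}\label{lem:sub}
The subproblems of all blocks have total size at most $4n$. Listing them takes
$O(n\log n)$ time overall.
\end{lemma}

\begin{proof}
By \eqref{eq:diam}, a component of $F_j$ contains at most one point of
$N_{(j+2)q}$. Thus a subproblem $X$ of block $j$ satisfies
$|X|\le2|X\setminus N_{(j+2)q}|$. The total size is at most
$2\sum_j|N_{jq}\setminus N_{(j+2)q}|\le4n$.

Sort the edges of $F$ and maintain the components with a union-find structure,
each with a linked list of its surviving points. A component of $F_j$ that is
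also a component of $F_{j-2}$ contains at most one point of $N_{jq}$. So we need
only inspect the components that gained an edge in block $j-1$ or block $j$, and
there are $O(n)$ such inspections.
\end{proof}

From now on we fix a subproblem $X$ and write $m=|X|$. All expectations are over
fresh random choices made for $X$.

\subsection{A random hierarchical partition}\label{sec:partition}

We partition $X$ into nested \emph{cells} at a range of \emph{scales} $i$. A cell
of scale $i$ has a \emph{pivot}, and lies within distance $r_{i+1}$ of it. The
top scale is the least $i$ with $r_i\ge4n^2\tau^{(j+1)q}$, where $j$ is the block
of $X$. Its only cell is $X$, with an arbitrary point of $X$ as pivot. The bottom
scale is $i_{jq+1}$. There are $O(\log n)$ scales.

A cell $S$ of scale $i+1$ is split into children of scale $i$ in rounds
$h=1,2,\dots$, until no point remains. Round $h$ proceeds as follows.
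\begin{enumerate}
\item Choose a pivot $p_h$ uniformly among the remaining points of $S$.
\item Draw $t_h\in[r_i,r_{i+1}]$ with density proportional to $e^{-\gamma_ht}$,
  where $e^{-\gamma_h(r_{i+1}-r_i)}=(h+1)^{-2}$.
\item Scan the remaining points, and remove those in $\Ball(p_h,t_h)$. They form
  the $h$th child.
\end{enumerate}
Ball carving with truncated exponential radii is due to Bartal \cite{Bar}. See
\cite{ABN,Fil} for its use in doubling metrics. Our concern here is its exact
cost.

\begin{lemma}\label{lem:partition}
Every cell has at most $\kappa$ children. The partition is computed in
$O(\kappa m\log_\kappa n)$ expected time.
\end{lemma}

\begin{proof}
The pivots of the children of $S$ are $r_i$-separated. They lie within
$r_{i+2}=3r_i/2$ of the pivot of $S$, which gives the first claim.

For the analysis, continue the process for five scales below the bottom. Put
$K=\kappa^{1/3}$. A point $x\in S$ is \emph{light} at scale $i$ if its cell of
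scale $i-5$ has fewer than $|S|/K$ points, and is \emph{heavy} otherwise. When
$x$ is light, its cell shrinks by a factor of more than $K$ within six scales.
This can happen at most $\log_Km$ times for each residue of $i$ modulo $6$. A
point is scanned at most $\kappa$ times per scale, so light points cost
$O(\kappa m\log_\kappa m)$ in total.

Call a round of the splitting of $S$ \emph{rich} if, at its start, the remaining
points include a set of at least $|S|/K$ points with diameter at most $r_i$. In a
rich round the pivot falls in that set with probability at least $1/K$, and then
the whole set is removed. This can occur at most $K$ times, so the expected
number of rich rounds is at most $K^2$.

A cell of scale $i-5$ has diameter at most $2r_{i-4}<r_i$, and all its points are
removed in the same round. Hence a heavy point is scanned only in rich rounds.
Heavy points therefore cost $O(K^2m)$ per scale in expectation. Their total cost
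is $O(\kappa^{2/3}m\log n)=O(\kappa m\log_\kappa n)$.
\end{proof}

\subsection{Searching in the partition}\label{sec:search}

For $y\in X$ and $\delta>0$, the \emph{search} $(y,\delta)$ starts by visiting the
top cell. In a visited cell it examines the pivots $p_1,p_2,\dots$ of the
children in order. With $z=d(y,p_h)$, there are three possibilities.
\begin{itemize}
\item \emph{Skip:} if $z>t_h+\delta$, go on to the next pivot.
\item \emph{Cut:} if $|z-t_h|\le\delta$, visit the $h$th child and go on to the
  next pivot.
\item \emph{Stop:} if $z<t_h-\delta$, visit the $h$th child and ignore the later
  pivots.
\end{itemize}
The triangle inequality gives the following properties.
\begin{enumerate}
\item[(S1)] Every cell that meets $\Ball(y,\delta)$ is visited, because a stop
  means that no point of this ball remains for later children.
\item[(S2)] The pivot of a visited cell of scale $i$ is within $r_{i+1}+\delta$
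  of $y$.
\item[(S3)] If $d(y,y')\le\delta$, then every cut of $(y,\delta)$ is a cut of
  $(y',2\delta)$. Indeed, the second search skips or stops at a pivot only if the
  first would, so it examines every pivot that the first examines.
\end{enumerate}
Let $V_i$ be the number of visited cells of scale $i$, and let
$Z_i=Z_i(y,\delta)$ be the number of cuts made at pivots of scale $i$. There is
at most one stop per visited cell, so $V_i\le V_{i+1}+Z_i$.

\begin{lemma}\label{lem:cuts}
There is an absolute constant $c$ such that, for any $y$ and $\delta$ fixed in
advance,
\[
  \Ex[Z_i]\le\frac{c\,\delta\ln\kappa}{r_i}\cdot\kappa^{c\delta/r_i}.
\]
\end{lemma}

\begin{proof}
Put $u_i=4\delta\ln(\kappa+1)/(r_{i+1}-r_i)$. As $h\le\kappa$, the rates used at
scale $i$ satisfy $2\gamma_h\delta\le u_i$.

Consider a visited cell of scale $i+1$. Condition on everything that precedes the
draw of $t_h$, and suppose that $p_h$ exists and is examined. Let
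$\epsilon_h=(h+1)^{-2}$. Let $f(x)=e^{-\gamma_h(\bar x-r_i)}$, where $\bar x$ is
the point of $[r_i,r_{i+1}]$ nearest to $x$. Then
$\Pr[t_h>x]=(f(x)-\epsilon_h)/(1-\epsilon_h)$ for every real $x$. Also
$f(z-\delta)\le e^{u_i}f(z+\delta)$. Therefore
\[
  \Pr[\text{cut}]=\frac{f(z-\delta)-f(z+\delta)}{1-\epsilon_h}
  \le(e^{u_i}-1)\Bigl(\Pr[\text{stop}]+\frac{\epsilon_h}{1-\epsilon_h}\Bigr).
\]
Now sum over $h$. There is at most one stop, and
$\sum_h\epsilon_h/(1-\epsilon_h)=3/4$. So the expected number of cuts in this
cell is at most $2(e^{u_i}-1)$.

Whether a cell is visited is decided before it is split. Thus
$\Ex[Z_i]\le2(e^{u_i}-1)\Ex[V_{i+1}]$, and
\[
  \Ex[V_i]\le(2e^{u_i}-1)\Ex[V_{i+1}]\le e^{2u_i}\Ex[V_{i+1}].
\]
It follows that $\Ex[Z_i]\le2u_i\exp\bigl(2\sum_{i'\ge i}u_{i'}\bigr)$. The
$u_{i'}$ decrease geometrically and $u_i=O(\delta\ln\kappa/r_i)$, which proves
the lemma.
\end{proof}

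We apply the lemma with $\delta=2\delta_l$ and $i=i_l+s$, where $s\ge0$. Then
$\delta/r_i\le2\eta\sigma^{-s}$ by \eqref{eq:par}. Using
$x\ln\kappa\le\kappa^x$, we obtain
\begin{equation}\label{eq:cuts}
  \Ex\bigl[Z_{i_l+s}(y,2\delta_l)\bigr]\le\sigma^{-s}\kappa^{4c\eta}.
\end{equation}

Let $\mathcal{C}_l(y)$ be the set of cells of scale $i_l$ visited by the search
$(y,\delta_l)$. Starting every search at the top would be too slow, but we can
jump directly to its first cut.

\begin{lemma}\label{lem:search}
After $O(\kappa m\log_\kappa n)$ expected preprocessing time, $\mathcal{C}_l(y)$
can be listed in $O(1+\kappa W_l(y))$ time for any $y\in X$ and any level $l$ of
the block, where
\[
  W_l(y)=\sum_{s\ge0}(s+1)\,Z_{i_l+s}(y,\delta_l).
\]
\end{lemma}

\begin{proof}
While building the partition, record two things for each $y$ and $i$. The first
is the cell of scale $i$ containing $y$. The second is the minimum $g_i(y)$ of
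$|d(y,p_h)-t_h|$ over the pivots of scale $i$ against which $y$ was scanned.

Until its first cut, the search $(y,\delta_l)$ visits only cells that contain
$y$. That cut occurs at the largest scale $i^*$ with $g_{i^*}(y)\le\delta_l$.
This scale is nondecreasing in $l$. Using the running minima of $g_i(y)$ taken
from the top, we tabulate it for all levels of the block in $O(\log n)$ time per
point.

If $i^*$ does not exist or $i^*<i_l$, return the cell of $y$ at scale $i_l$.
Otherwise start the search at the cell of $y$ at scale $i^*+1$. Since
$Z_{i^*}\ge1$, for $i_l\le i\le i^*$ we have
\[
  V_{i+1}\le1+\sum_{i'>i}Z_{i'}\le2\sum_{i'\ge i}Z_{i'} .
\]
Summing over $i$, the search examines the children of at most $2W_l(y)$ cells.
Each such cell costs $O(\kappa)$ time.
\end{proof}

\subsection{Constructing the nets}\label{sec:finish}

\paragraph{The algorithm.}
For each level $l$ of the block in turn, go through the points
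$y\in X\cap N_{l-1}$ in any order and select some of them as \emph{centers}. The
centers form $X\cap N_l$. Below, the \emph{home} of $y$ is its cell of scale
$i_l$.

\medskip\noindent\textbf{Case (a).}
Each cell of scale $i_l$ has a list of centers, initially empty. If the list at
the home of $y$ has no center within distance $\tau^l$ of $y$, then $y$ becomes a
center and is added to the list of every cell in $\mathcal{C}_l(y)$. In a second
pass, $\pi_l(y)$ is set to the nearest center in the list at the home of $y$.

By (S1), that list contains all the current centers within $\tau^l$ of $y$. So
the centers are $\tau^l$-separated, and $\pi_l(y)$ is a nearest center, at
distance at most $\tau^l$. This gives (N1) and (N2).

\medskip\noindent\textbf{Case (b).}
Each cell of scale $i_l$ may acquire one \emph{owner}. If no cell of
$\mathcal{C}_l(y)$ has an owner, then $y$ becomes a center and the owner of all
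these cells. (This is the usual rule for choosing disjoint clusters; compare
\cite{AP}.) In a second pass, $\pi_l(y)$ is set to the owner of the home of $y$,
if there is one. Otherwise it is set to the owner of any owned cell of
$\mathcal{C}_l(y)$.

The searches from $y$ and from $\pi_l(y)$ visit a common cell of scale $i_l$. By
(S2),
\[
  d(y,\pi_l(y))\le2(r_{i_l+1}+\delta_l)
  \le2\Bigl(\frac3{16}+\frac1{32}\Bigr)\tau^l<\frac{\tau^l}2,
\]
which is (N1). If a center $v$ is within $b\tau^l=\delta_l$ of $y$, then $v$ owns
the home of $y$ by (S1). This is (N2).

\paragraph{The running time.}
The sets $N_l$ depend on the partition, so \eqref{eq:cuts} cannot be applied to
their points directly. We compare them with fixed sets instead. For every integer
$l$, let $M_l$ be a $\tau^{l-2}$-separated subset of $X$ of maximum size, chosen
independently of the partition. Every point of $X$ is within $\tau^{l-2}$ of
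$M_l$. A point of $M_l$ is \emph{$s$-crowded} if another point of $M_l$ lies
within distance $20\sigma^s\tau^l$ of it.

\begin{lemma}\label{lem:crowd}
For every integer $s\ge0$, there are at most $2(s+4)m$ pairs $(l,y)$ such that
$y$ is an $s$-crowded point of $M_l$.
\end{lemma}

\begin{proof}
Let $R=20\sigma^s\tau^l$, and let $C_l$ be the set of $s$-crowded points of
$M_l$. Join two points of $C_l$ if they are within distance $R$. This graph has
no isolated vertices. The smaller color class of a $2$-colored spanning forest is
therefore a dominating set of size at most $|C_l|/2$. Consequently $X$ is covered
by at most $|M_l|-|C_l|/2$ balls of radius $R+\tau^{l-2}$.

Since $2(R+\tau^{l-2})\le\tau^{l+s+2}$, each of these balls contains at most one
point of $M_{l+s+4}$. Thus $|C_l|\le2(|M_l|-|M_{l+s+4}|)$, and the sum over $l$
telescopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
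For $y\in X\cap N_{l-1}$, let $y'$ be a nearest point of $M_l$. By
\eqref{eq:par}, the set $N_{l-1}$ is $2\tau^{l-2}$-separated, so the map
$y\mapsto y'$ is injective. Also $d(y,y')\le\delta_l$, so (S3) gives
\[
  \sum_{y\in X\cap N_{l-1}}W_l(y)\le
  \sum_{y'\in M_l}\ \sum_{s\ge0}(s+1)\,Z_{i_l+s}(y',2\delta_l).
\]

Suppose that the search $(y',2\delta_l)$ has a cut at a pivot $p$ of scale
$i=i_l+s$. As $2\delta_l\le r_i/2$, we have
\[
  \tau^{l-2}<r_i/2\le d(y',p)\le2r_i\le10\sigma^s\tau^l .
\]
The point of $M_l$ nearest to $p$ is then different from $y'$, and it shows that
$y'$ is $s$-crowded. So only crowded points contribute to the sum above. By
\eqref{eq:cuts} and Lemma~\ref{lem:crowd},
\[
  \Ex\Bigl[\sum_l\sum_{y\in X\cap N_{l-1}}W_l(y)\Bigr]
  \le\sum_{s\ge0}(s+1)\cdot2(s+4)m\cdot\sigma^{-s}\kappa^{4c\eta}
  =O(\kappa^{4c\eta}m).
\]
The block has $O(\log n)$ levels. By Lemmas~\ref{lem:partition}
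and~\ref{lem:search}, the partition and all the searches together take
$O(\kappa m\log_\kappa n+\kappa^{1+4c\eta}m)$ expected time.

In case~(a) we must also pay for scanning the lists. Here $r_{i_l+1}<6\tau^l$. By
(S2), the centers in a list lie within $7\tau^l$ of the pivot of the cell, so
Observation~\ref{obs:pack} bounds their number by $\kappa^5$. If the list at the
home of $y$ contains a center other than $y$, that center is within $13\tau^l$ of
$y$, and hence $y'$ is $0$-crowded. By Lemma~\ref{lem:crowd} this happens for
$O(m)$ pairs $(l,y)$. The lists thus cost $O(m\log n+\kappa^5m)$ time.

Summing over the subproblems with Lemma~\ref{lem:sub}, and adding the costs of
Lemmas~\ref{lem:chain} and~\ref{lem:tree}, proves both parts.
\end{proof}

\section{Lower Bounds}

\subsection{The leading term}\label{sec:lead}

The hard inputs are ultrametrics, as in \cite{BFPO,BG}. Following \cite{BG}, we
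charge the algorithm for negative answers. An encoding argument lets us cover the
whole range of parameters.

\begin{theorem}\label{thm:lead}
Fix any $\tau,\alpha,\beta$, and let $n\ge6$. Consider a randomized algorithm that
outputs a $(\tau,\alpha,\beta)$-net-tree with probability at least $2/3$ on each
input from a given class.
\begin{enumerate}
\item[(a)] Let $2\le k\le n$. If the class consists of the $n$-point metrics with
  $\kappa\le k$, the algorithm makes $\Omega(kn\log_kn)$ expected queries on some
  input.
\item[(b)] Let $\lambda\ge3$ be an integer with $\lambda^2\le n$. There is a space
  $\MTR$ of doubling constant at most $\lambda$ such that, if the class consists
  of the $n$-point subsets of $\MTR$, the algorithm makes
  $\Omega(\lambda^2n\log_\lambda n)$ expected queries on some input.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $w=\min\{k,\lfloor n/2\rfloor\}$, $h=\lfloor\log_w(n/2)\rfloor\ge1$ and
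$L=\max\{4,\beta\tau/\alpha\}$. Each point receives a \emph{label} in $[w]^h$. The
first $w^h$ points, called \emph{references}, receive all the labels in a fixed
order. The other $n'=n-w^h\ge n/2$ points receive independent uniform labels.

The string of a point is its label followed by its index, written with a fixed
length in two of the letters. Two points whose strings first differ at position
$i$ are at distance $L^{-i}$. An $r$-separated set in a ball of radius $3r/2$ has
all its distances in $(r,3r]$. They are therefore all equal, and so
$\kappa\le w$.

A net-tree reveals all the labels. To see this, let $l$ be the largest integer
with $\beta\tau^l<L^{-h}$. Then $\alpha\tau^l\ge L^{-h-1}$. Consider the highest
vertices $u$ with $\ell(u)\le l$. By covering and packing, their sets $P_u$ are
exactly the classes of points with equal labels. Each class contains one
reference.

Fix the coins of the algorithm. We encode its run by a binary string. For each
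$i\le h$ we maintain an equivalence relation $\sim_i$ on points known to share
their first $i$ letters. Initially it relates only those references that do so.
On a query $(x,y)$, go through $i=1,\dots,h$ and act as follows.
\begin{itemize}
\item If $x\sim_iy$, write nothing.
\item Otherwise, if $x$ and $y$ share their first $i$ letters, write $1$ and
  merge their classes in $\sim_i$.
\item Otherwise, write $0$ and end the processing of this query.
\end{itemize}
These bits determine the answer to the query. A decoder can thus replay the run,
and the strings of complete runs form a prefix-free set. Each relation $\sim_i$
starts with $w^i+n'$ classes and never has fewer than $w^i$. So a string contains
at most $N=n'h$ ones. It contains at most one zero per query.

Let $\theta=3/(2w)\le3/4$. Give a string with $j_1$ ones and $j_0$ zeros the
weight $\theta^{j_1}(1-\theta)^{j_0}$. The weights of a prefix-free set sum to at
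most $1$. Hence at most $\theta^{-N}(1-\theta)^{-Q}$ strings arise from runs with
at most $Q$ queries. There are $w^N$ equally likely inputs, and those on which the
algorithm succeeds have distinct strings. For $Q=wN/30$, the probability of
succeeding within $Q$ queries is therefore at most
\[
  (w\theta)^{-N}(1-\theta)^{-Q}\le(2/3)^Ne^{2\theta Q}
  =\bigl(\tfrac23e^{1/10}\bigr)^N<\tfrac12,
\]
because $N\ge3$. If the expected number of queries were at most $Q/6$ on every
input, Markov's inequality would make this probability at least $2/3-1/6=1/2$.
Finally, $Q=\Omega(kn\log_kn)$.

(b) Let $g=\lambda-1$, and take the inputs of part~(a) with $k=g^2$. We embed all
of them in one space, using a gadget from \cite[Section~2.1]{MMS}. Divide $g^2$
letters into $g$ groups of size $g$, and add a new letter, a \emph{hub}, to each
group. Let $d_0$ be $1/2$ between a hub and the other letters of its group, and
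$1$ between all other distinct letters.

Let $\MTR$ consist of all strings of the length used above over the enlarged
alphabet. Put $d(x,y)=L^{-i}d_0(x_i,y_i)$, where $i$ is the first position at
which $x$ and $y$ differ. In any triangle, either the sides are within a factor
of $2$ of each other or the two longest are equal. So $d$ is a metric, and it
contains the inputs of part~(a).

Consider a ball of radius $r$ with more than one point. Let $i\ge1$ be the least
position with $r\ge L^{-i}/2$. All strings in the ball share their first $i-1$
letters. If $r\ge L^{-i}$, the ball is covered by $g$ balls of radius
$L^{-i}/2\le r/2$, one for each hub at position $i$. Otherwise its strings have at
most $g+1$ different letters at position $i$. Those with the same letter form a
set of diameter at most $L^{-i-1}\le r/2$. Hence $\lambda(\MTR)\le g+1$.
\end{proof}

\subsection{The linear term}\label{sec:linear}

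An algorithm is \emph{errorless} if it returns a valid tree on every finite
metric, for every outcome of its coins. The algorithm of Theorem~\ref{thm:main}
is errorless.

\begin{theorem}\label{thm:linear}
Fix $\tau,\alpha,\beta$, and let $J=\lceil2\beta/\alpha\rceil$. Let $k$ be large
enough in terms of $J$, and let $n\ge k^2$. Every errorless algorithm for
$(\tau,\alpha,\beta)$-net-trees makes $\Omega_J(k^{1+1/(6J)}n)$ expected queries
on some $n$-point metric $P$ with $\kappa(P)\le k$ and $\lambda(P)\le k$.
\end{theorem}

For standard net-trees $J=15$, and for $\tau$-coarse ones $J=\lceil2\tau\rceil$.
At $n=k^2$ the bound exceeds $kn\log_kn$ by a power of $k$.

The metric is built from a random lift \cite{AL} of a graph of high girth. The
algorithm has to certify that no two points are very close. We show that it can
do so only by testing a large number of pairs almost individually, or by
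discovering a constant fraction of the lift. Throughout, distances are measured
in units of $\alpha$.

\paragraph{The metric.}
Let $B=\lfloor k/2\rfloor$. Take a graph $\Gamma$ on $B$ vertices with no cycle of
length at most $6J$, whose edge set $E$ has size $\Omega_J(B^{1+1/(6J)})$. Such a
graph is obtained from a random graph by deleting an edge of each short cycle
\cite{Erd}. In $\Gamma$, any two vertices are joined by at most one
non-backtracking walk of length at most $3J$.

Replace each vertex of $\Gamma$ by a \emph{fiber} of $B$ points. Replace each edge
by an independent, uniformly random perfect matching between its two fibers. Call
the resulting graph $\widetilde\Gamma$, and its set of $B^2$ points $Y$. A walk in
$\Gamma$ lifts uniquely to $\widetilde\Gamma$ once its starting point is chosen.

For distinct $x,y\in Y$, let $\tilde d(x,y)$ be their distance in
$\widetilde\Gamma$, and let $\bar d(x,y)$ be the distance between their fibers in
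$\Gamma$. Define
\[
  \phi(x,y)=J+\min\{\bar d(x,y),J\},\qquad
  \rho(x,y)=\frac{J+\tilde d(x,y)}2,\qquad d=\min\{\phi,\rho\}.
\]
Call a pair \emph{short} if $\tilde d<3J$. For a short pair, the shortest path in
$\widetilde\Gamma$ is a lift of the unique shortest path between the fibers, and
$d=\rho$. For every other pair $d=\phi$. A point forms a short pair with at most
one point of each other fiber, and with no point of its own fiber.

\begin{lemma}\label{lem:lift}
The function $d$ is a metric on $Y$, with all nonzero distances in
$[(J+1)/2,\,2J]$. Moreover, $\kappa(Y)\le2B$ and $\lambda(Y)\le2B$.
\end{lemma}

\begin{proof}
The range of the distances is clear. Since $\tilde d\ge\bar d$, we have
\begin{equation}\label{eq:lip}
  d(x,y)\ge\min\{\bar d(x,y),J\}.
\end{equation}
Let $x,y,z$ be distinct. If $d(x,y)=\phi(x,y)$, then \eqref{eq:lip} gives
$\phi(x,z)\le d(x,y)+d(y,z)$. The case $d(y,z)=\phi(y,z)$ is symmetric. Otherwise
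$\rho(x,z)\le d(x,y)+d(y,z)$. So $d$ is a metric.

Consider a ball $\Ball(x,R)$ with $R<2J$. It contains at most $B$ points that are
equal to $x$ or form a short pair with $x$. Each of its other points has
$\bar d\le R-J$ from $x$. Such a point is joined, by a path in $\widetilde\Gamma$
of length at most $R-J$, to one of the $B$ points in the fiber of $x$. Call that
point its \emph{anchor}. A point is within $R/2$ of its anchor, so $2B$ balls of
radius $R/2$ cover the ball. If instead $R\ge2J$, one ball per fiber suffices,
because fibers have diameter $J$. Thus $\lambda(Y)\le2B$.

Now take an $r$-separated set in $\Ball(x,R)$, where $R=3r/2$. If $r\ge J$, it has
at most one point per fiber. If $r<J$, two points with the same anchor are at
distance at most $(J+2(R-J))/2=(3r-J)/2<r$. So the set has at most $2B$ points.
\end{proof}

The input $P$ consists of $\lfloor n/B^2\rfloor$ independent copies of $Y$,
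completed to $n$ points by singletons. Number these parts $1,2,\dots$, and put
parts $i<j$ at distance $4^j\cdot2J$.

A ball that leaves its own part is a union of parts $1,\dots,j$, and two balls of
half the radius cover it. An $r$-separated set in a ball of radius $3r/2$ lies
within one part if $r<2J$. If $r\ge2J$, it has at most one point per part and all
its distances are equal, so it has at most two points. Hence $\kappa(P)$ and
$\lambda(P)$ are at most $k$.

\paragraph{What the algorithm must find.}
Fix the coins of the algorithm and all the copies but one, which we call $Y$. We
count only the queries with both points in $Y$. When a short pair is queried, we
say that the edges of its shortest path in $\widetilde\Gamma$ become
\emph{exposed}.

\begin{lemma}\label{lem:cert}
If an errorless algorithm halts with at most $|E|B/4$ exposed edges, then it has
made at least $|E|B^2/(6J)$ queries.
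\end{lemma}

\begin{proof}
All distances in $P$ exceed $\beta/\alpha$. By covering, every internal vertex of
the output has level at least $1$. By packing, the output is then invalid for any
metric in which two points are at distance $1$.

Let $e\in E$, and let $x$ and $x'$ lie in the two fibers of $e$. Call the pair
$\{x,x'\}$ \emph{open} if neither point lies on an exposed edge over $e$. An
exposed edge rules out at most $2B$ pairs, so at least $|E|B^2/2$ pairs are open.

Fix an open pair. Weight the complete graph on $Y$ by giving $xx'$ length $1$,
every other queried pair its length under $d$, and all remaining pairs length
$2J$. Let $d'$ be the resulting shortest path metric, and keep the rest of $P$
unchanged. If $d'$ agreed with $d$ on all queried pairs, the algorithm would
return the same tree for $d'$, and this tree would be invalid. So some queried
pair has $d'(u,v)<d(u,v)\le2J$. A shortest path witnessing this must use the edge
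$xx'$. We may assume that it goes from $u$ to $x$ along queried pairs, crosses to
$x'$, and continues to $v$ along queried pairs. Either of the two subpaths may be
empty.

All queried pairs on these subpaths are short. Otherwise one of them would have
length $\phi$. By \eqref{eq:lip}, and because $\bar d(x,x')=1$, the whole path
would then have length at least $\phi(u,v)\ge d(u,v)$.

The lengths $(J+\tilde d)/2$ of these short pairs sum to less than $2J$, so their
values of $\tilde d$ sum to less than $3J$. Hence $x$ is joined to $u$, and $x'$
to $v$, by simple paths of exposed edges of total length less than $3J$. Since
the pair is open, neither path leaves $x$ or $x'$ by an edge over $e$. The
projections of these paths, together with $e$, therefore form a non-backtracking
walk in $\Gamma$ of length at most $3J$ between the fibers of $u$ and $v$.

This walk is determined by $u$ and $v$. Given the position of $e$ on it, we
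recover $x$ by lifting the walk from $u$, and $x'$ by lifting it backward from
$v$. Each query thus accounts for at most $3J$ open pairs.
\end{proof}

A query is \emph{fresh} if it exposes at least one edge that was not exposed
before.

\begin{lemma}\label{lem:fresh}
For integers $T,f\ge1$, the probability that at least $f$ of the first $T$ queries
are fresh is at most $\bigl(3\cdot4^{3J}\,T/(fB)\bigr)^f$.
\end{lemma}

\begin{proof}
A \emph{description} lists the positions of the first $f$ fresh queries and their
paths in $\widetilde\Gamma$. It determines the run up to the last of these
queries. Indeed, a query that is not fresh concerns a short pair exactly when the
exposed edges already join that pair by a path of length less than $3J$. We take
a union bound over descriptions.

A random perfect matching contains $j$ prescribed edges with probability at most
$(B-j)!/B!\le(3/B)^j$, and the matchings are independent. So each newly exposed
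edge in a description contributes a factor of at most $3/B$ to its probability.

Given the earlier part of the description, the next fresh query $(u,v)$ and the
projection of its path are known. Suppose the path has $j\ge1$ new edges. It is
specified by their positions and by the far endpoints of the first $j-1$ of them.
Old edges are simply followed, and the far endpoint of the last new edge is found
by walking back from $v$. The total contribution of this query is at most
\[
  \sum_{j\ge1}\binom{3J}{j}B^{j-1}\Bigl(\frac3B\Bigr)^j\le\frac{4^{3J}}B .
\]
There are $\binom Tf\le(3T/f)^f$ choices for the positions of the fresh queries,
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $f=\lceil|E|B/(12J)\rceil$ and $T=\lfloor fB/(6\cdot4^{3J})\rfloor$. By
Lemma~\ref{lem:fresh}, with probability at least $1/2$ fewer than $f$ of the
first $T$ queries are fresh. In that event there are two cases. Either the
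algorithm makes more than $T$ queries, or it halts with at most
$3J(f-1)\le|E|B/4$ exposed edges and Lemma~\ref{lem:cert} applies.

In both cases it makes $\Omega_J(|E|B^2)$ queries in $Y$. Summing over the
$\lfloor n/B^2\rfloor$ copies, the expected number of queries is
$\Omega_J(|E|\,n)=\Omega_J(k^{1+1/(6J)}n)$. Some choice of the matchings attains
this expectation.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The leading term in the cost of a net-tree is now known up to an absolute
constant, both in terms of $\kappa$ and in terms of $\lambda(\MTR)$. For errorless
algorithms and $\tau$-coarse trees, the linear term is
$\kappa^{1+\Theta(1/\tau)}n$. The following questions remain open.

\begin{enumerate}
\item For the standard constants, the exponent of $\kappa$ in the linear term lies
  between $1+1/90$ and an absolute constant. We have not determined it. We also do
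  not know whether Theorem~\ref{thm:linear} holds for algorithms with bounded
  error.
\item In terms of $\lambda=\lambda(\MTR)$, our linear term for fixed $\tau$ is
  $\lambda^{2+O(1/\tau)}n$, while the lower bound is $\Omega(\lambda^2n)$.
  Theorem~\ref{thm:linear} does not decide whether the excess is needed for this
  parameter.
\item Suppose only the doubling constant of $P$ itself is bounded. The upper bounds
  still hold with $\lambda=\lambda(P)$, but Theorem~\ref{thm:lead}(b) does not
  apply, since its hubs lie outside $P$. Theorem~\ref{thm:linear} rules out
  errorless algorithms with running time $O(\lambda(P)\,n\log n)$. The best
  exponent of $\lambda(P)$ is unknown.
\item Our algorithm is randomized, and its working space is not linear. It would
  be interesting to reach the same running time deterministically and in linear
  space.
\end{enumerate}

\end{document}
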